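\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The active surface problem in ramified and other rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider diffusion towards the partially absorbing boundary of a bounded domain of $\R^n$. Bass, Burdzy and Chen asked for a geometric characterization of the domains whose whole surface is active, that is, in which the solution of the Robin problem is bounded away from zero. We give one, in every dimension, for all Gromov hyperbolic domains. The same criterion decides which of these domains are traps for reflected Brownian motion. The proof rests on a Harnack inequality up to the boundary and a two-sided estimate of the Neumann Green function, which need neither an extension property nor a Poincar\'e inequality.

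We then show that no criterion valid for all domains can be stable under linear changes of variables. The set of factors by which a domain can be stretched so as to be active is an arbitrary $F_\sigma$ set, for instance the set of positive rationals. The examples are made of prefractal trees, are Lipschitz except at one point, and are topological balls if $n\ge3$.
\end{abstract}

\section{Introduction}

Steady diffusion towards a partially absorbing wall governs the current through a rough electrode and the uptake of oxygen in the lung \cite{Sap,FS}. Achdou and Deheuvels \cite{AD} model the lung by a planar self-similar tree which communicates with the exterior only through a fractal set, where absorption is described by a term $\alpha\int u^2d\mu$ in the energy. They prove that the problems posed on truncated trees converge to the fractal one. Their analysis rests on Sobolev extension, a property which is lost when branches touch or become long and thin.

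This paper addresses a basic question about such models: does the diffusing substance reach all of the wall? We study it for one medium, with no self-similarity. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, $B_0\subset\Omega$ a closed ball and $\alpha>0$. Formally, the problem is
\begin{equation}\tag{$P$}\label{P}
\left\{\begin{array}{ll}
\Delta u=0&\text{in }\Omega\setminus B_0,\\
u=1&\text{on }B_0,\\
\partial_{\mathbf n}u+\alpha u\,\mu=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\mu$ is the surface measure or a fractal measure. The whole surface is called \emph{active} if $\inf_\Omega u>0$. Bass, Burdzy and Chen \cite[Problem 1.2]{BBC} asked for necessary and sufficient conditions of a geometric nature for this to happen. Burdzy, Chen and Marshall \cite{BCM} had asked the same about \emph{trap domains}, those in which the expected time for reflected Brownian motion to reach $B_0$ is an unbounded function of the starting point.

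Simply connected planar traps were characterized in \cite{BCM} by conformal mapping. In \cite{BBC}, both questions are answered for certain families of domains which can be cut into well-shaped blocks. Bucur, Giacomini and Nahon \cite{BGN} found a sufficient condition for activity in terms of an isoperimetric profile. David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM} gave a further partial solution: they proved activity for uniform domains under growth conditions on $\mu$. Two-sided estimates for the Neumann problem are known in inner uniform domains, by the work of Gyrya and Saloff-Coste \cite{GS}.

Our main results are Theorems \ref{crit}, \ref{green} and \ref{wild}. The first two concern domains which are Gromov hyperbolic for the quasihyperbolic metric. This class contains the uniform and inner uniform domains and all their quasiconformal images \cite{BHK}. In particular it contains every finitely connected planar domain, and so the trees of \cite{AD}, with or without self-contact. It allows cusps, spirals and arbitrarily narrow necks, so that even the Poincar\'e inequality may fail. Theorem \ref{crit} says that the whole surface of such a domain is active if and only if
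\begin{equation}\label{W}
\sup_\gamma\int_\gamma\frac{\mu(S(z))}{\operatorname{dist}(z,\partial\Omega)^{n-1}}\,ds(z)<\infty .
\end{equation}
Here $\gamma$ runs over the quasihyperbolic geodesics issuing from the center of $B_0$, and the shadow $S(z)$ is the set of points lying behind $z$. The integrand thus compares the wall to be supplied with the cross-section available. With volume in place of $\mu$, condition \eqref{W} characterizes the domains which are not traps. Both statements follow from Theorem \ref{green}, which determines the Neumann Green function up to a constant factor.

Theorem \ref{wild} concerns general domains. It gives, for example, a domain whose image under $x\mapsto(\lambda x_1,x_2,\dots,x_n)$ is active exactly when $\lambda$ is rational. For general domains, the questions of \cite{BBC} and \cite{BCM} therefore have a negative answer in the following precise sense: no necessary and sufficient condition is invariant under linear maps close to the identity. This excludes every condition in which lengths, areas, volumes and capacities matter only up to constant factors.

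Several ideas come from earlier work. Condition \eqref{W} is an intrinsic form of the series in \cite{BCM,BBC}. Cut-off functions were built from the separation property of hyperbolic domains by Koskela, Rajala and Zhang \cite{KRZ}. The competitor used in Lemma \ref{decay} is a version of the Whitney blending of Eriksson-Bique \cite{EB}. The mechanism behind Theorem \ref{wild} is the sensitivity of harmonic measure on a tree to the conductances. It was used by Benjamini \cite{Be}, following Lyons \cite{Ly}, for the Liouville property, and by Ding and Peres \cite{DP} for mixing times of graphs.

Section \ref{geo} describes the geometry, and Section \ref{fun} the function spaces and the meaning of \eqref{P}. Hyperbolic domains are treated in Section \ref{hyp}. Section \ref{ex}, which can be read right after Section \ref{fun}, contains the ramified examples.

\section{The geometry}\label{geo}

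\subsection{Definitions}

Let $o$ be the center of $B_0$ and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. The \emph{quasihyperbolic distance} $k(x,y)$ is the infimum of $\int ds/\delta$ over the curves joining $x$ to $y$ in $\Omega$. Minimizing curves, called \emph{geodesics}, exist; closed $k$-balls are compact; and $\log\delta$ is $1$-Lipschitz for $k$ (see \cite{GO}). Set
\[
(x|y)=\tfrac12\big(k(o,x)+k(o,y)-k(x,y)\big).
\]
By the triangle inequality, $0\le(x|y)\le k(o,x)$, and $(z|y)\le(x|y)$ if $z$ lies on a geodesic from $o$ to $x$.

\begin{definition}
The domain $\Omega$ is (Gromov) \emph{hyperbolic} if, for some $\kappa>0$,
\begin{equation}\label{gromov}
(x|y)\ge\min\{(x|z),(z|y)\}-\kappa\qquad\text{for all }x,y,z\in\Omega .
\end{equation}
\end{definition}

Let $\tO$ be the completion of $\Omega$ for the inner distance, which is the infimum of the Euclidean lengths of curves in $\Omega$. For a uniform domain $\tO=\overline\Omega$. In general, a boundary point reached from two different branches counts twice. For $\xi\in\tO$ put $(x|\xi)=\liminf_{y\to\xi}(x|y)$. The \emph{shadow} of $z\in\Omega$ is
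\[
S(z)=\{\xi\in\tO:\ (z|\xi)\ge k(o,z)-\kappa\}.
\]
A point $y\in\Omega$ belongs to $S(z)$ when the detour through $z$ lengthens the trip from $o$ to $y$ by at most $2\kappa$.

\paragraph{Notations.} We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$. The mean value of $v$ on $E$ is $\mean vE$, and $B(x,\rho)$ is an open Euclidean ball. We set
\[
\cE(u,v)=\int_\Omega\nabla u\cdot\nabla v\,dx,\qquad \cE(v)=\cE(v,v),\qquad\cE(v;E)=\int_E|\nabla v|^2dx .
\]
In Sections \ref{geo} and \ref{hyp}, $\Omega$ is hyperbolic, and the positive constants $c,C$ may depend on $\Omega$ and $B_0$.

\medskip
We use two known results.

\begin{theorem}\label{known}
Let $\Omega$ be a bounded hyperbolic domain.
\begin{enumerate}
\item[(i)] {\rm(\cite[Chapter 7]{BHK}, \cite[Theorem 0.1]{BB})} If $\gamma$ is a geodesic and $\gamma'$ is a curve in $\Omega$ with the same endpoints, then $\operatorname{length}\gamma\le C\operatorname{length}\gamma'$, and $\operatorname{dist}(z,\gamma')\le C\delta(z)$ for every $z\in\gamma$. Lengths and distances are Euclidean here.
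\item[(ii)] {\rm(\cite[Lemma 4.10]{BHK})} Fix a small enough $\eps\in(0,\frac12]$. Let $t(x)=e^{-\eps k(o,x)}$, and let $d(x,y)$ be the infimum of $\int\eps t\,ds/\delta$ over the curves joining $x$ to $y$ in $\Omega$. Then
\begin{equation}\label{visual}
d(x,y)\asymp e^{-\eps(x|y)}\min\{1,k(x,y)\}.
\end{equation}
\end{enumerate}
\end{theorem}

The function $t$ is $1$-Lipschitz for $d$, and the sets $\{t\ge s\}$, $s>0$, are compact. Since $e^{-\eps(x|y)}=\sqrt{t(x)t(y)}\,e^{\eps k(x,y)/2}$, we get from \eqref{visual}
\begin{equation}\label{kd}
k(x,y)\le C\,d(x,y)\big/\sqrt{t(x)t(y)} .
\end{equation}
If $z$ lies on a geodesic from $y$ to $y'$, then $(y|z)+(y'|z)=k(o,z)+(y|y')$. By \eqref{gromov}, the larger term on the left is at least $k(o,z)-\kappa$. Hence
\begin{equation}\label{cigar}
\min\{d(y,z),d(y',z)\}\le Ct(z).
\end{equation}
Choosing $z$ so that the two terms are equal gives $(y|y')\ge k(o,z)-2\kappa$. If $y,y'\to\xi\in\tO\setminus\Omega$, then $\delta(z)\to0$ by Theorem \ref{known}(i), so $(y|y')\to\infty$. With \eqref{gromov}, this shows that
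\begin{equation}\label{limsup}
\limsup_{y\to\xi}\,(x|y)\le(x|\xi)+\kappa\qquad(x\in\Omega,\ \xi\in\tO).
\end{equation}

\subsection{The balls of the metric $d$}

Write $U(x,r)=\{y\in\Omega:d(x,y)<r\}$. For each $x$, choose a geodesic $\gamma_x$ from $o$ to $x$, parametrized by $k$-length. No constant will depend on this choice. For $0<r\le1$, let $x^r$ be the point of $\gamma_x$ with $t(x^r)=\max\{r,t(x)\}$. Thus $d(x,x^r)<r$, and $x^r=x$ if $r\le t(x)$. Put
\[
\ell(x,r)=\frac{r\,\delta(x^r)}{t(x^r)},\qquad W(x,r)=B\big(x^r,\tfrac12\ell(x,r)\big),\qquad W_x=W(x,t(x))=B\big(x,\tfrac12\delta(x)\big).
\]
The points of $W(x,r)$ are at $k$-distance at most $r/t(x^r)\le1$ from $x^r$. Therefore
\begin{equation}\label{Wsub}
W(x,r)\subset U(x,2r)\cap\{t\ge r/2\}.
\end{equation}

\begin{lemma}\label{chain}
For every $L\ge1$ there is a constant $C_L$ with the following properties. Let $r,s\in(0,1]$, $1/L\le s/r\le L$, $d(x,y)\le Lr$, and $\ell=\ell(x,r)$.
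\begin{enumerate}
\item[(i)] $C_L^{-1}\ell\le\ell(y,s)\le C_L\ell$ and $|x^r-y^s|\le C_L\ell$.
\item[(ii)] $\ell^{n-2}\,|\mean v{W(x,r)}-\mean v{W(y,s)}|^2\le C_L\,\cE(v;U(x,C_Lr))$ for all $v\in H^1_{\rm loc}(\Omega)$.
\item[(iii)] If $h$ is positive and harmonic in $U(x,C_Lr)$, then $C_L^{-1}\le h(y^s)/h(x^r)\le C_L$.
\item[(iv)] $U(x,Lr)$ contains at most $C_L$ points at mutual $d$-distances at least $r/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants depend on $L$ in this proof. We have $t(x^r)\asymp t(y^s)$ and $d(x^r,y^s)\le(2L+1)r$. By \eqref{kd}, $k(x^r,y^s)\le Cr/t(x^r)\le C$. On a geodesic from $x^r$ to $y^s$, the functions $\delta$ and $t$ are thus comparable to their values at $x^r$. Its Euclidean length is at most $C\ell$ and its $d$-length at most $Cr$. This gives (i).

The balls $B(z,r\delta(z)/(2t(x^r)))$ centered on this geodesic have radii comparable to $\ell$ and lie in $U(x,Cr)$. A bounded number of them form a chain from $W(x,r)$ to $W(y,s)$, each centered within half a radius of the previous center. The Poincar\'e and Harnack inequalities in balls give (ii) and (iii).

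For points $y_i$ as in (iv), the balls $W(y_i,r/(4L))$ are disjoint by \eqref{Wsub}. By (i), their radii are comparable to $\ell$ and they lie in $B(x^r,C\ell)$. It remains to compare volumes.
\end{proof}

The Euclidean size of $U(x,r)$ can be much larger than $\ell(x,r)$. Its capacity is nevertheless controlled by $\ell(x,r)$.

\begin{lemma}\label{cutoff}
For $x\in\Omega$ and $0<r\le1$, there is a locally Lipschitz function $\phi_{x,r}:\Omega\to[0,1]$, equal to $1$ in $U(x,r)$ and to $0$ outside $U(x,3r)$, such that $\cE(\phi_{x,r})\le C\ell(x,r)^{n-2}$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(x,r)$. Suppose first that $r\le t(x)/4$. Then $y^r=y$ for $y\in U(x,2r)$, and Lemma \ref{chain}(i) gives $|x-y|\le C\ell$ and $r\delta(y)/t(y)\asymp\ell$. We may take $\phi_{x,r}=\min\{1,(2-d(x,\cdot)/r)_+\}$, whose gradient is bounded by $C/\ell$ and vanishes outside $B(x,C\ell)$.

Suppose now that $r>t(x)/4$, so that $t(x^r)\asymp r$ and $\delta(x^r)\asymp\ell$. Let $\gamma'$ be a curve in $\Omega$ from $y\in U(x,r)$ to $y'\notin U(x,3r)$. Let $\gamma$ be a geodesic with the same endpoints, and take $z\in\gamma$ with $d(x,z)=2r$. Then $cr\le t(z)\le6r$, by \eqref{cigar}. By \eqref{kd}, $k(z,x^r)\le C$, whence $\delta(z)\asymp\ell$ and $|z-x^r|\le C\ell$. Since $d(y,z)\ge t(z)/6$, we also have $k(y,z)\ge c$, so $\gamma$ has length at least $c\ell$.

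By Theorem \ref{known}(i), $\gamma'$ meets a ball $B(x^r,C_1\ell)$ and has length at least $c_1\ell$, with $c_1\le1$. Its length inside $E=B(x^r,(C_1+1)\ell)$ is therefore at least $c_1\ell$. For $p\in\Omega$, let $\psi(p)$ be the infimum of the lengths inside $E$ of the curves joining $U(x,r)$ to $p$ in $\Omega$. Then $|\nabla\psi|\le\mathbf 1_E$ almost everywhere, and $\phi_{x,r}=(1-\psi/(c_1\ell))_+$ has the required properties.
\end{proof}

\section{Function spaces}\label{fun}

In this section $\Omega$ is any bounded domain.

\subsection{Traces}

Let $\cV=\{v\in H^1_{\rm loc}(\Omega):\cE(v)<\infty\}$, with the Hilbert norm $(\cE(v)+\int_{B_0}v^2)^{1/2}$. Its bounded elements belong to $H^1(\Omega)$. Let $V$ be the subspace of functions vanishing on $B_0$.

\begin{definition}
An \emph{absorbing measure} is a finite Borel measure $\mu$ on $\tO$, with bounded density in $\Omega$, together with a linear trace map $T$ from $\cV$ to the classes of $\mu$-measurable functions. We require that $Tv=v$ in $\Omega$ and that:
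\begin{enumerate}
\item[(T1)] $T$ is continuous for convergence in measure;
\item[(T2)] $T(F\circ v)=F\circ Tv$ for every Lipschitz function $F:\R\to\R$;
\item[(T3)] if $v$ is continuous in $\Omega$, then $\liminf_{y\to\xi}v(y)\le Tv(\xi)\le\limsup_{y\to\xi}v(y)$ for $\mu$-almost every $\xi$.
\end{enumerate}
\end{definition}

These are the usual properties of a trace defined by Lebesgue values, whether on a Lipschitz surface or on a fractal set as in \cite{AD}. By (T2), $T$ preserves constants, order, and products of bounded functions. We write $v$ for $Tv$. The two main examples are the Lebesgue measure of $\Omega$ and the \emph{surface measure} $\sigma$. As in \cite{BBC}, the latter is $\mathcal H^{n-1}$ restricted to the Lipschitz part of $\partial\Omega$.

The solution $u$ of \eqref{P} is defined as the minimizer of $\cE(v)+\alpha\int v^2d\mu$ on $1+V$. It exists and is unique by (T1), and $0\le u\le1$ by truncation. It satisfies
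\begin{equation}\label{weak}
\cE(u,v)+\alpha\int uv\,d\mu=0\qquad\text{for all bounded }v\in V .
\end{equation}
We call $(\Omega,\mu)$ \emph{active} if $\inf_\Omega u>0$.

\begin{remark}
Nothing is lost by assuming that $\mu$ is finite. Otherwise $u\in L^2(\mu)$ forces $\inf u=0$, and \eqref{W} fails because $S(z)=\tO$ for $z$ near $o$.
\end{remark}

\subsection{Potentials}

The \emph{potential} of $\mu$ is the function $w\in V$, if there is one, such that $\cE(w,v)=\int v\,d\mu$ for all bounded $v\in V$. By truncation the identity then holds for all $v\in V$. Testing with positive parts shows that potentials are nonnegative and increase with the measure. Let $M=\sup w$, with $M=\infty$ if there is no potential. For Lebesgue measure, $2w$ is the expected hitting time of $B_0$, and $\Omega$ is a trap domain exactly when $M=\infty$.

The next lemma is the truncation argument of Stampacchia \cite{St}.

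\begin{lemma}\label{stamp}
Suppose that $q>2$ and $\|v\|_{L^q(\mu)}^2\le A\,\cE(v)$ for all $v\in V$. Then for every $b\ge0$,
\[
\sup w\le b+C_qA\,\mu(\{w>b\})^{1-2/q}.
\]
\end{lemma}

\begin{proof}
Let $y(b)=\int(w-b)_+d\mu=\cE((w-b)_+)$. H\"older's inequality gives $y(b)\le A\mu(\{w>b\})^\theta$, where $\theta=2-2/q>1$. Thus $-y'\ge(y/A)^{1/\theta}$ almost everywhere. Integrating, we see that $y$ vanishes at $b+C_qA^{1/\theta}y(b)^{1-1/\theta}$.
\end{proof}

The following reduction is elementary. Compare the probabilistic formula for $u$ in \cite{BBC}.

\begin{proposition}\label{reduce}
We have $e^{-\alpha M}\le\inf u\le(1+\alpha M)^{-1}$. Thus $(\Omega,\mu)$ is active if and only if $M<\infty$. This property does not depend on $\alpha$, and is unchanged if $B_0$ is replaced by another closed ball or ellipsoid in $\Omega$.
\end{proposition}

\begin{proof}
Suppose $m=\inf u>0$. By \eqref{weak}, $\alpha m\int v\,d\mu\le\cE(1-u,v)$ for nonnegative $v\in V$. So $w$ exists and $\alpha mw\le1-u\le1-m$, which is the upper bound. Suppose $M<\infty$ and set $f=e^{-\alpha w}$. For bounded nonnegative $v\in V$,
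\[
\cE(f,v)=-\alpha\,\cE(w,fv)-\alpha^2\int_\Omega fv|\nabla w|^2dx\le-\alpha\int fv\,d\mu .
\]
Taking $v=(f-u)_+$ and subtracting \eqref{weak} gives $u\ge f$, hence the lower bound.

Finally, let $M<\infty$ and let $B_1$ be another ball or ellipsoid. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $B_0\cup B_1$. Since $w$ is $C^1$ in $\Omega\setminus B_0$, we have $\cE((1-\chi)w,v)=\int v\,d\mu+\int vg\,dx$ for all bounded $v\in\cV$, where $g$ is bounded with compact support in $\Omega$. The potentials of $g_\pm dx$ relative to $B_1$ are bounded, by Lemma \ref{stamp} and the Sobolev inequality in a smooth subdomain. So is therefore that of $\mu$.
\end{proof}

\section{The Robin problem in a hyperbolic domain}\label{hyp}

\subsection{The results}

\begin{theorem}\label{crit}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded hyperbolic domain and $\mu$ an absorbing measure. Then $(\Omega,\mu)$ is active if and only if
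\[
\sup_{x\in\Omega}\ \int_{\gamma_x}\frac{\mu(S(z))}{\delta(z)^{n-1}}\,ds(z)<\infty .
\]
In particular, $\Omega$ is a trap domain if and only if this condition fails for Lebesgue measure.
\end{theorem}

Let $G$ be the Green function of $\Omega\setminus B_0$ with Dirichlet condition on $\partial B_0$ and Neumann condition on $\partial\Omega$. Let $\Omega'=\{x\in\Omega:\operatorname{dist}(x,B_0)\ge\delta(x)\}$, whose complement is relatively compact in $\Omega$. For $0\le\tau\le k(o,x)$, put
\[
F_x(\tau)=1+\int_0^\tau\delta(\gamma_x(s))^{2-n}\,ds .
\]
Since $\log\delta$ is $1$-Lipschitz for $k$, we have $F_x'\le CF_x$. A bounded change of $\tau$ thus changes $F_x(\tau)$ by a bounded factor.

\begin{theorem}\label{green}
Let $\Omega$ be a bounded hyperbolic domain. For all $x,y\in\Omega'$ with $|x-y|\ge\delta(x)/2$,
\[
G(x,y)\asymp F_x\big((x|y)\big).
\]
\end{theorem}

In other words, $G(x,y)$ is comparable to one plus the resistance of a tube of radius $\delta$ around the common part of the geodesics leading to $x$ and to $y$.

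\subsection{A Harnack inequality up to the boundary}

Let $U\subset\Omega$ be open. We call $v\in\cV\cap C(\Omega)$ a \emph{subsolution in $U$} if $\cE(v,\varphi)\le0$ for every nonnegative $\varphi\in\cV$ vanishing on $\Omega\setminus U$, and a \emph{solution in $U$} if $\pm v$ are subsolutions. Test functions need not vanish near $\partial\Omega$, so this includes the Neumann condition.

\begin{theorem}\label{harnack}
There are constants $A,C$ with the following property. If $0<r\le1/A$, and $h$ is bounded and nonnegative in $\Omega$ and is a solution in $U(x,Ar)$, then
\[
C^{-1}h(x^r)\le h\le Ch(x^r)\qquad\text{in }U(x,r).
\]
\end{theorem}

The proof requires two lemmas. The first says that energy confined to a thin layer along the boundary decays exponentially.

\begin{lemma}\label{decay}
Let $0<R'<R\le1$ and $s>0$. Let $v$ be a subsolution in $U(x,R)$ such that $v\le0$ in $U(x,R)\cap\{t\ge s\}$. Then
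\[
\cE(v_+;U(x,R'))\le Ce^{-c(R-R')/s}\,\cE(v_+;U(x,R)).
\]
\end{lemma}

\begin{proof}
Write $f=v_+$, $U=U(x,R)$ and $\varrho=R-d(x,\cdot)$. Let $K\ge4$ be the constant $C_{10}$ of Lemma \ref{chain}. Choose a maximal family of points $y_i\in U$ such that $d(y_i,y_j)\ge\min\{r_i,r_j\}$ for $i\ne j$, where $r_i=\varrho(y_i)/(2K)$. The balls $U_i=U(y_i,r_i)$ cover $U$, and
\begin{equation}\label{rho}
Kr_i<\varrho<3Kr_i\qquad\text{in }U_i^*:=U(y_i,Kr_i).
\end{equation}
So the $U_i^*$ lie in $U$ and, by Lemma \ref{chain}(iv), have bounded overlap. Write $j\sim i$ if $U(y_j,3r_j)$ meets $U_i$. In that case $1/3\le r_j/r_i\le3$ and $d(y_i,y_j)\le10r_i$. For each $i$, the number of such $j$ is bounded.

Let $\phi_i=\phi_{y_i,r_i}$ and $a_i=\mean f{W(y_i,r_i)}$. Define in $U$
\[
\tilde f=\sum_ia_i\phi_i\Big/\sum_i\phi_i .
\]
The denominator is at least $1$. In $U_i$ we therefore have $|\nabla\tilde f|\le2\max_{j\sim i}|a_j-a_i|\sum_{j\sim i}|\nabla\phi_j|$. Lemmas \ref{chain} and \ref{cutoff} give
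\[
\cE(\tilde f;U_i)\le C\,\cE(f;U_i^*).
\]
By \eqref{Wsub}, $a_j=0$ if $r_j\ge2s$. So $\tilde f=0$ in $U_i$ if $r_i\ge6s$. If $r_i<6s$, then \eqref{rho} shows that $U_i^*$ does not meet $U^-=U(x,R-18Ks)$. Consequently
\begin{equation}\label{blend}
\tilde f=0\ \text{ in }U^-,\qquad\cE(\tilde f;U)\le C\,\cE(f;U\setminus U^-).
\end{equation}

Let $\varphi=(f-\tilde f)_+$ in $U$ and $\varphi=0$ in $\Omega\setminus U$. When $y\in U$ tends to a point of $\Omega\cap\partial U$, the balls $W(y_i,r_i)$ with $\phi_i(y)\ne0$ shrink to that point. Since $f$ is continuous in $\Omega$, so is $\varphi$. For $\eta>0$, the function $(\varphi-\eta)_+$ then vanishes near each point of $\Omega\setminus U$, and belongs to $\cV$. Letting $\eta\to0$ shows that $\varphi\in\cV$.

On $E=\{\varphi>0\}$ we have $\nabla v=\nabla f$. Thus $\cE(v,\varphi)\le0$ implies $\cE(f;E)\le\cE(\tilde f;E)$. Since $E\cap U^-=\{f>0\}\cap U^-$, we deduce from \eqref{blend} that $\cE(f;U^-)\le C\,\cE(f;U\setminus U^-)$. Hence
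\[
\cE(f;U(x,R-18Ks))\le\frac C{C+1}\,\cE(f;U(x,R)),
\]
and the lemma follows by iteration.
\end{proof}

This decay is much faster than the rate at which the domain can narrow, which leads to a pointwise bound.

\begin{lemma}\label{sup}
For every $\eta>0$ there is $\theta\in(0,1)$ such that, if $r\le\frac12$ and $v$ is a subsolution in $U(x,2r)$, then
\[
\sup_{U(x,r)}v\ \le\ \sup_{U(x,2r)\cap\{t\ge\theta r\}}v\ +\ \eta\,\Big(\ell(x,r)^{2-n}\,\cE(v;U(x,2r))\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $s_j=4^{-j}r$, $R_j=(1+2^{-j})r$ and $R_j'=(R_j+R_{j+1})/2$. Let $b_j$ be the supremum of $v$ on $U(x,R_j)\cap\{t\ge s_j\}$, which is finite, and let $f_j=(v-b_j)_+$. By Lemma \ref{decay},
\[
\cE(f_j;U(x,R_j'))\le Ce^{-c2^j}\cE(v;U(x,2r)).
\]
Take $y\in U(x,R_{j+1})$ with $s_{j+1}\le t(y)<s_j$. Assume $j$ larger than a suitable constant, so that $U(y,(C_8+4)s_j)\subset U(x,R_j')$. Then $f_j$ vanishes on $W(y,2s_j)$ by \eqref{Wsub}, and is subharmonic in $W_y$. The mean value inequality and Lemma \ref{chain}(ii) give
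\[
f_j(y)^2\le\mean{f_j}{W_y}^2\le C\delta(y)^{2-n}\,\cE(f_j;U(x,R_j')).
\]
Repeated use of Lemma \ref{chain}(i) yields $\delta(y)=\ell(y,t(y))\ge C^{-j}\ell(x,r)$. Therefore
\[
b_{j+1}\le b_j+C^je^{-c2^j}\Big(\ell(x,r)^{2-n}\,\cE(v;U(x,2r))\Big)^{1/2}.
\]
Each $y\in U(x,r)$ satisfies $v(y)\le b_j$ for all large $j$. It suffices to take $\theta=4^{-j_0}$, with $j_0$ so large that $\sum_{j\ge j_0}C^je^{-c2^j}\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Adding a constant which tends to zero, we may assume $\inf h>0$. Fix $A$ large. Let $y\in U(x,2r)$ and $0<s\le r$. Applying Lemma \ref{chain}(iii) along $x^r,y^r,y^{r/2},\dots,y^s$, we find an exponent $\beta>0$ such that
\begin{equation}\label{poly}
C^{-1}(s/r)^\beta\le h(y)/h(x^r)\le C(r/s)^\beta\qquad\text{if }t(y)\ge s .
\end{equation}
Testing the equation with $\phi_{y,2s}^2/h$ gives, whatever the value of $t(y)$,
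\begin{equation}\label{log}
\cE(\log h;U(y,2s))\le4\,\cE(\phi_{y,2s})\le C\ell(y,s)^{n-2}.
\end{equation}
Testing with $\varphi/h$, where $\varphi\ge0$ is bounded, shows that $-\log h$ is a subsolution. Apply Lemma \ref{sup} to it with $\eta=1$. By \eqref{poly} and \eqref{log}, $-\log h\le-\log h(x^r)+C$ in $U(x,r)$. This is the lower bound.

For the upper bound, let $\varrho=2r-d(x,\cdot)$ and $\Phi=\sup_{U(x,2r)}\varrho^\beta h$, which is finite. Given $y\in U(x,2r)$, take $s=\varrho(y)/4$. Then $\varrho\ge\varrho(y)/2$ in $U(y,2s)$. Apply Lemma \ref{sup} to $h$ in this ball, and use \eqref{poly}, \eqref{log} and $|\nabla h|=h|\nabla\log h|$. We get
\[
h(y)\le C_\eta(r/s)^\beta h(x^r)+C\eta\sup_{U(y,2s)}h .
\]
Hence $\Phi\le C_\eta(4r)^\beta h(x^r)+C2^\beta\eta\,\Phi$. For small $\eta$ this gives $\Phi\le Cr^\beta h(x^r)$. Since $\varrho\ge r$ in $U(x,r)$, the proof is complete.
\end{proof}

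\subsection{The Green function}

For $x\in\Omega'$, define $g_x\in V$ by $\cE(g_x,v)=\mean v{W_x}$ for all $v\in V$. The Dirac mass at $x$ and the uniform probability on $W_x$ have the same Newtonian potential outside $W_x$. So $g_x=G(x,\cdot)$ there. The function $g_x$ is continuous in $\Omega$, and is a solution in every open set which misses $B_0\cup W_x$. By truncation, $0\le g_x\le\sup_{W_x}g_x$.

In $B(x,\delta(x))$, $g_x$ is the sum of a nonnegative harmonic function and of the Dirichlet potential of $\mathbf 1_{W_x}/|W_x|$. Each of the two has comparable values throughout $B(x,\frac34\delta(x))$. Together with the interior Harnack inequality, this shows that $g_x$ has comparable values on every ball $B(y,\rho)$ such that $B(y,100\rho)\subset\Omega\setminus B_0$. Chains of such balls give, for $x,y,z\in\Omega'$,
\begin{equation}\label{local}
g_x\asymp g_x(y)\ \text{ on }W_y,\qquad g_x(y)\le C_L\,g_x(z)\ \text{ if }k(y,z)\le L .
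\end{equation}
Indeed, either a geodesic from $y$ to $z$ lies in $\Omega'$, or both points lie in a compact subset of the connected set $\Omega\setminus B_0$ which depends only on $L$. As $\mean{g_x}{W_y}=\cE(g_x,g_y)$, it follows that
\begin{equation}\label{sym}
g_x(y)\asymp g_y(x),\qquad g_x(x)\asymp\cE(g_x).
\end{equation}

\begin{lemma}\label{diag}
For $z\in\Omega'$, $\ \cE(g_z)\asymp F_z(k(o,z))$.
\end{lemma}

\begin{proof}
We use the formula $\cE(g_z)=\sup_{0\ne v\in V}\mean v{W_z}^2/\cE(v)$. Divide $\gamma_z$ by points $o=z_0,\dots,z_m=z$ into arcs of $k$-length $1$, the last one possibly shorter. The Poincar\'e inequality in balls gives $\mean v{W_o}^2\le C\cE(v)$ and
\[
|\mean v{W_{z_{i+1}}}-\mean v{W_{z_i}}|^2\le C\delta(z_i)^{2-n}\,\cE(v;\{k(z_i,\cdot)\le2\}).
\]
The sets on the right have bounded overlap. The upper bound follows by the Cauchy--Schwarz inequality.

A bump function in $W_z$ shows that $\cE(g_z)\ge c\delta(z)^{2-n}\ge c$. Fix $r_0>0$ with $\{t\le4r_0\}\subset\Omega'$. Consider the radii $r_j=3^{-j}r_0$, $j\ge0$, which are at least $2t(z)$, and put
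\[
\Sigma=\sum_j\delta(z^{r_j})^{2-n},\qquad v=\sum_j\delta(z^{r_j})^{2-n}\phi_{z,r_j}.
\]
Then $v\in V$ and $v=\Sigma$ on $W_z$. The gradients of the terms are carried by disjoint sets, so $\cE(v)\le C\Sigma$. Hence $\cE(g_z)\ge c\Sigma$. Every point of $\gamma_z$ is at bounded $k$-distance from $o$ or from one of the $z^{r_j}$. Thus $F_z(k(o,z))\le C(1+\Sigma)$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
We show that $g_x(y)\asymp F_x((x|y))$ for all $x,y\in\Omega'$. We first claim that, for a small constant $c_0$,
\begin{equation}\label{lift}
b^r\in\Omega'\ \text{ and }\ g_a(b)\asymp g_a(b^r)\qquad\text{if }a,b\in\Omega',\quad 0<r\le c_0e^{-\eps(a|b)}.
\end{equation}
We may assume $t(b)<r$, as otherwise $b^r=b$. Then $t\le(A+1)c_0$ in $U(b,Ar)$, so this ball lies in $\Omega'$ if $c_0$ is small. If it contained a point $a'\in W_a$, then $k(a,a')\le1$ and \eqref{visual} would give
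\[
e^{-\eps(a|b)}\le Ce^{-\eps(a'|b)}\le C\big(d(a',b)+t(b)\big)\le C(A+1)r ,
\]
which is false for small $c_0$. So $g_a$ is a solution in $U(b,Ar)$, and Theorem \ref{harnack} proves \eqref{lift}.

Now take $r=c_0e^{-\eps(x|y)}$. Since $(y^r|x)\le(y|x)$, the claim applies to both $(a,b)=(x,y)$ and $(a,b)=(y^r,x)$. Moreover $d(x^r,y^r)\le Cr$ by \eqref{visual}, so $k(x^r,y^r)\le C$ by \eqref{kd}. Using \eqref{local} and \eqref{sym}, we obtain
\[
g_x(y)\asymp g_x(y^r)\asymp g_{y^r}(x)\asymp g_{y^r}(x^r)\asymp g_{x^r}(y^r)\asymp\cE(g_{x^r}).
\]
By Lemma \ref{diag}, applied with the initial arc of $\gamma_x$, the last term is comparable to $F_x(k(o,x^r))$. Finally $r\le t(x^r)\le r/c_0$, so $k(o,x^r)-(x|y)$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

Constants may now depend on $\mu$. Let $I(x)$ be the integral in the statement. It is bounded on $\Omega\setminus\Omega'$, so take $x\in\Omega'$. Then
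\[
1+g_x(y)\asymp F_x((x|y))\qquad\text{for all }y\in\Omega .
\]
For $y\in\Omega'$ this has just been proved. On $\Omega\setminus\Omega'$ both sides are bounded. For $g_x$, this follows from the maximum principle if $W_x\subset\Omega'$, and otherwise from Lemma \ref{diag}, since $x$ then stays in a compact set. By (T3) and \eqref{limsup}, the estimate extends to $\mu$-almost every $\xi\in\tO$.

Let $z=\gamma_x(\tau)$, so that $(z|x)=\tau$. By \eqref{gromov} and the inequality $(z|\xi)\le(x|\xi)$,
\[
\{\xi:(x|\xi)\ge\tau\}\subset S(z)\subset\{\xi:(x|\xi)\ge\tau-\kappa\}.
\]
Since $I(x)=\int_0^{k(o,x)}\mu(S(\gamma_x(\tau)))F_x'(\tau)\,d\tau$, Fubini's theorem gives
\begin{equation}\label{fub}
\mu(\tO)+I(x)\asymp\int F_x((x|\xi))\,d\mu(\xi)\asymp\mu(\tO)+\int g_x\,d\mu .
\end{equation}

If $(\Omega,\mu)$ is active, then $\int g_x\,d\mu=\mean w{W_x}\le M<\infty$ by Proposition \ref{reduce}. So $I$ is bounded.

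Conversely, assume that $I$ is bounded, and put $w_\alpha=(1-u)/\alpha$. By \eqref{weak} and \eqref{fub},
\[
\mean{w_\alpha}{W_x}=\int ug_x\,d\mu\le C\qquad(x\in\Omega'),
\]
with $C$ independent of $\alpha$. Also $-\Delta w_\alpha\le C$ in $\Omega\setminus B_0$. The mean value inequality gives $w_\alpha\le C$ in $\Omega'$, and the maximum principle extends the bound to $\Omega$. So $u\ge1-C\alpha>0$ for small $\alpha$. By Proposition \ref{reduce}, $(\Omega,\mu)$ is active for every $\alpha$. \qed

\section{A ramified geometry with unstable activity}\label{ex}

We now consider trees which, like the truncated trees in the transmission problems of \cite{AD}, open into an outer medium through their leaves and nowhere else. The resulting domain has many cycles, and the behavior is entirely different. For $\lambda>0$, let $\Omega_\lambda$ be the image of $\Omega$ under $x\mapsto(\lambda x_1,x_2,\dots,x_n)$.

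\begin{theorem}\label{wild}
Let $n\ge2$ and $\mathcal S\subset(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal S$ is a countable union of closed sets.
\item[(ii)] There is a bounded domain $\Omega\subset\R^n$ of finite surface measure such that the whole surface of $\Omega_\lambda$ is active if and only if $\lambda\in\mathcal S$.
\item[(iii)] There is a bounded domain $\Omega\subset\R^n$ such that $\Omega_\lambda$ is a trap if and only if $\lambda\notin\mathcal S$.
\end{enumerate}
In (ii) and (iii), $\Omega$ can be chosen Lipschitz near every boundary point but one, with $\mathcal H^{n-1}(\partial\Omega)<\infty$, and homeomorphic to a ball if $n\ge3$.
\end{theorem}

We treat (ii) and (iii) together, and speak of the \emph{surface case} $\mu=\sigma$ and the \emph{volume case} $\mu=dx$. Let
\[
\cE_\lambda(v)=\int\Big(\lambda^{-2}(\partial_1v)^2+\sum_{i\ge2}(\partial_iv)^2\Big)dx .
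\]
Pulled back to $\Omega$, the energy of $\Omega_\lambda$ is $\lambda\cE_\lambda$, and its surface or volume measure is comparable to $\mu$. By Proposition \ref{reduce}, we must determine the $\lambda$ for which $\mu$ has a bounded potential with respect to $\cE_\lambda$. In this section all potentials refer to $\cE_\lambda$. Lemma \ref{stamp} holds for them with the same proof.

The plan is to approximate any positive continuous function of $\lambda$ by the maximum of a potential, first on a network and then in a small Lipschitz domain.

\subsection{The network}

Let $\mathcal T_N$ be the set of words $\omega$ of length $|\omega|\le N$ in the letters $0$ and $1$. For $Z:\mathcal T_N\to\R$, set
\[
\cQ_\lambda(Z)=\sum_{|\omega|<N}\Big((Z(\omega)-Z(\omega0))^2+\lambda^{-2}(Z(\omega)-Z(\omega1))^2\Big)+\sum_{|\omega|=N}Z(\omega)^2 .
\]
This is the energy of a binary tree with conductances $c_0=1$ and $c_1=\lambda^{-2}$, whose leaves are joined to the ground by unit conductances. Given masses $m(\omega)>0$, let $Z_\lambda$ be the minimizer of $\mathcal J_\lambda(Z)=\cQ_\lambda(Z)-2\sum m(\omega)Z(\omega)$.

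\begin{lemma}\label{network}
Let $f$ be positive and continuous on a compact interval $I\subset(0,\infty)$. There exist $N$ and $m$ such that $|\max Z_\lambda-f(\lambda)|\le\frac14$ for all $\lambda\in I$.
\end{lemma}

\begin{proof}
Put $p_0=\lambda/(1+\lambda)$ and $p_1=1/(1+\lambda)$, so that $c_i(1-p_i)=p_i/\lambda$. Choose a positive continuous function $\psi$ on $[0,1]$ with $\lambda\psi(p_1)=f(\lambda)$ for $\lambda\in I$. For integers $1\le L<N$, let $m(\omega)=\psi(j/L)/N$, where $j$ is the number of ones among the last $L$ letters of $\omega$ (among all its letters if $|\omega|<L$).

Define $J=m$ on the leaves and $J(\omega)=m(\omega)+p_0J(\omega0)+p_1J(\omega1)$ elsewhere. Thus $J(\omega)$ is the expected mass collected when $\omega$ is continued by independent letters of law $(p_0,p_1)$. After $L$ steps, each step contributes $\psi_L(p_1)/N$, where $\psi_L$ is the Bernstein polynomial of $\psi$ of degree $L$. Uniformly in $\omega$ and $\lambda$,
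\[
J(\omega)=\frac{N-|\omega|}N\,\psi_L(p_1)+O(L/N).
\]
Define $Z^*(\emptyset)=\lambda J(\emptyset)$ and $Z^*(\omega i)=p_iZ^*(\omega)+(1-p_i)\lambda J(\omega i)$. Each value of $Z^*$ is a convex combination of values of $\lambda J$. Therefore $\max Z^*=\lambda\psi_L(p_1)+O(L/N)$. The weights decay geometrically with the distance to the ancestor, and $J(\omega)\le C(N-|\omega|+1)/N$. So $Z^*=O(1/N)$ on the leaves.

The definition of $Z^*$ gives
\[
c_i\big(Z^*(\omega i)-Z^*(\omega)\big)=p_i\big(J(\omega i)-Z^*(\omega)/\lambda\big)=J(\omega i)-Z^*(\omega i)/\lambda .
\]
It follows that $Z^*$ satisfies Kirchhoff's equations with sources $m$, for the network in which the leaves are grounded through conductances $1/\lambda$. Hence $Z_\lambda-Z^*$ is harmonic in the original network, when the ground end attached to each leaf $\omega$ is given the value $(1/\lambda-1)Z^*(\omega)$. By the maximum principle, $Z_\lambda-Z^*=O(1/N)$. Since $\psi_L\to\psi$ uniformly, it suffices to take $L$ large and then $N$ large.
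\end{proof}

\subsection{The prefractal blocks}

A \emph{block} of radius $\rho$ is a Lipschitz domain $Y$ which is the union of the half-ball $H=B(0,\rho)\cap\{x_2<0\}$ and of finitely many open boxes contained in $B(0,\rho/2)$. Let $\nu$ be the restriction to $\{x_2>0\}$ of the surface or volume measure of $Y$, and $\|\nu\|$ its mass. Let $V_Y$ be the space of functions in $H^1(Y)$ which vanish on the spherical part of $\partial H$. We denote by $M_Y(\lambda)$ the supremum of the potential of $\nu$ in $V_Y$. It is finite by Lemma \ref{stamp}.

\begin{lemma}\label{block}
Let $f$ and $I$ be as in Lemma \ref{network}. There are blocks $Y$ such that $|M_Y-f|\le1$ on $I$, and for which $\rho$, $\mathcal H^{n-1}(\partial Y)$ and $\|\nu\|\rho^{3/2-n}$ are arbitrarily small.
\end{lemma}

\begin{proof}
\emph{Construction.} Take $N$ and $m$ from Lemma \ref{network}. Place the word $\omega$ at
\[
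P_\omega=\Big(\sum_i\omega_i2^{-i},\ N+1-\#\{i:\omega_i=0\},\ 0,\dots,0\Big).
\]
Then $[P_\omega,P_{\omega0}]$ is parallel to the $x_2$-axis and $[P_\omega,P_{\omega1}]$ to the $x_1$-axis. Join each leaf to $\{x_2=-1\}$ by a segment parallel to the $x_2$-axis. We call all these segments edges. They meet only at common endpoints, because the subtree issuing from $\omega$ lies in $P_\omega+[0,2^{-|\omega|})\times(-\infty,0]\times\{0\}^{n-2}$.

The block depends on parameters $\Lambda,\eta,h>0$. It is the union of $H$, with $\rho$ large and fixed, and of the following sets.
\begin{itemize}
\item A \emph{room} at each $P_\omega$, containing a cube $Q_\omega$ centered at $P_\omega$ of half-side at most $a=2^{-N-3}$. In the volume case, $\Lambda$ is small and fixed, and the room is the cube $Q_\omega$ of volume $\Lambda m(\omega)$. In the surface case, $\Lambda$ is large and $Q_\omega$ has half-side $a$. We add to it finitely many teeth $P_\omega+E\times(-a/2,a/2)^{n-2}\times(-b,b)$, where $a<b\le2a$ and the intervals $E\Subset(a/2,a)$ have disjoint closures. Their number and heights are chosen so that the room has surface area $\Lambda m(\omega)$.
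\item A \emph{passage} along each edge $e$. This is a box with axis $e$ whose cross-section is a cube of measure $hL_e$, where $L_e$ is the length of the part of $e$ outside $H$ and the cubes. The cross-sections at the two ends of that part are called \emph{openings}.
\item If $n\ge3$, the \emph{plate} $(-1,2)\times(-1,N+2)\times(-1,1)^{n-3}\times(-\eta h,\eta h)$. Its only role is to make the topology trivial.
\end{itemize}
For small $h$, the faces through a given boundary point never have opposite outer normals, so $Y$ is Lipschitz. Write $\nu=\nu_1+\nu_2$, where $\nu_1$ is the part carried by the closed rooms. Let $w_1,w_2\in V_Y$ be the corresponding potentials.

\emph{Trace inequalities.} Let $q=2n/(n-1)$ and $v\in V_Y$. If $O$ is an opening on $\partial Q_\omega$, H\"older's inequality and the embedding of $H^1(Q_\omega)$ in $L^q(\partial Q_\omega)$ give
\begin{equation}\label{opening}
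|\mean vO-\mean v{Q_\omega}|\le Ch^{-1/q}\cE(v)^{1/2}.
\end{equation}
The same bound holds for $|\mean vO|$ if $O$ is the section of a passage or of the plate by $\{x_2=0\}$. Let $\Pi$ be a passage or the plate, and let $O$ be $\Pi$ itself, one of its faces, or a section parallel to a face. Dilating the thin directions of $\Pi$ to unit size, we find
\[
\big\langle|v-\mean v\Pi|^q\big\rangle_O^{2/q}\le C\mean{|\nabla v|^2}\Pi\le Ch^{-1}\cE(v).
\]
Starting from $H$ and following the edges, we bound all the means $\mean v\Pi$ and $\mean v{Q_\omega}$ by $Ch^{-1/2}\cE(v)^{1/2}$. Consequently
\begin{equation}\label{trace}
\|v\|^2_{L^q(\nu_i)}\le K_i\,h^{-1}\cE_\lambda(v)\qquad(i=1,2,\ \lambda\in I),
\end{equation}
with $K_1,K_2$ independent of $h$. The teeth play no part in the estimate for $\nu_2$. In the surface case, $K_2$ is thus also independent of $\Lambda$. Lemma \ref{stamp} gives
\begin{equation}\label{w2}
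(h/\Lambda)\sup w_2\le CK_2\Lambda^{-1}\|\nu_2\|^{1-2/q}.
\end{equation}
Here $\|\nu_2\|=O(h)$ in the volume case. In the surface case, $\|\nu_2\|$ is bounded independently of $h$ and $\Lambda$.

\emph{The limit $h\to0$.} Fix $\eta$ and $\Lambda$. Consider a sequence $h\to0$, with parameters $\lambda_h\to\lambda$ in $I$. The function $z_h=(h/\Lambda)w_1$ minimizes
\[
\mathcal J^h(v)=h^{-1}\cE_{\lambda_h}(v)-2\Lambda^{-1}\int v\,d\nu_1
\]
on $V_Y$. By \eqref{trace}, $\cE(z_h)=O(h)$. Along a subsequence, $z_h$ therefore converges in $H^1$ of each room to a constant $Z(\omega)$. Since $q>2$, \eqref{opening} shows that its means on the openings converge to the corresponding constants, and to $0$ on $\{x_2=0\}$. Between the two openings of a passage, the integral of the squared axial derivative is at least $h$ times the squared difference of these means. Hence
\[
\liminf\mathcal J^h(z_h)\ge\mathcal J_\lambda(Z).
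\]
As a competitor, take the function equal to $Z_\lambda(\omega)$ in the room at $P_\omega$, to $0$ in $H$, and affine between the openings of each passage. If $n\ge3$, extend it to the plate as a function of $(x_1,x_2)$, with a Lipschitz constant independent of $h$, $\eta$, $\lambda$ and the teeth. The plate has volume $C\eta h$, so
\[
\limsup\mathcal J^h(z_h)\le\mathcal J_\lambda(Z_\lambda)+C\eta .
\]
Thus $\cQ_\lambda(Z-Z_\lambda)=\mathcal J_\lambda(Z)-\mathcal J_\lambda(Z_\lambda)\le C\eta$, and $\max|Z-Z_\lambda|\le C\sqrt\eta$, with $C$ independent of $\eta$ and the teeth.

If $b>\max Z$, then $\nu_1(\{z_h>b\})\to0$. Lemma \ref{stamp} and \eqref{trace} then give $\sup z_h\le b+o(1)$. It follows that $\sup z_h\to\max Z$. As the sequence was arbitrary,
\begin{equation}\label{w1}
\limsup_{h\to0}\ \sup_{\lambda\in I}\big|(h/\Lambda)\sup w_1-\max Z_\lambda\big|\le C\sqrt\eta .
\end{equation}

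\emph{Choice of the parameters.} Choose $\eta$ so that the right side of \eqref{w1} is less than $\frac14$. In the surface case, choose next $\Lambda$ so that the right side of \eqref{w2} is less than $\frac14$. In the volume case, this holds for small $h$. Then $|(h/\Lambda)M_Y-f|\le1$ on $I$ for all small $h$.

A dilation of ratio $s$ multiplies $M_Y$ by $s$ in the surface case and by $s^2$ in the volume case. Take $s=h/\Lambda$, respectively $s=(h/\Lambda)^{1/2}$. The dilated block satisfies $|M_Y-f|\le1$ on $I$. The three quantities in the statement are $O(s^{1/2})$ as $h\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{wild}}

If the potential of $\mu$ exists for one $\lambda$, it exists for all $\lambda$, and depends continuously on $\lambda$ in $V$. Its supremum is then lower semicontinuous in $\lambda$, so the set where it is finite is a countable union of closed sets. Each of (ii) and (iii) thus implies (i).

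Conversely, let $\mathcal S$ be the union of an increasing sequence of closed sets $\mathcal S_i$, $i\ge1$. The function $\lambda\mapsto\inf\{i:\lambda\in\mathcal S_i\}$ is lower semicontinuous, and is finite exactly on $\mathcal S$. It is the increasing limit of continuous functions $f_j\ge1$. Lemma \ref{block} provides blocks $Y_j$, $j\ge1$, such that $|M_{Y_j}-f_j|\le1$ on $[1/(j+1),j+1]$, and such that $\rho_j$, $\mathcal H^{n-1}(\partial Y_j)$ and $\|\nu_j\|\rho_j^{3/2-n}$ are at most $2^{-j-3}$. From now on, $\nu_j$ denotes the measure $\nu$ of the block $Y_j$. We have
\begin{equation}\label{blocks}
\sup_jM_{Y_j}(\lambda)<\infty\quad\Longleftrightarrow\quad\lambda\in\mathcal S .
\end{equation}
Translate $Y_j$ by $\xi_j=(2^{-j},0,\dots,0)$. The balls $B(\xi_j,2\rho_j)$ are disjoint. Set
\[
Q=(-1,1)\times(-2,0)\times(-1,1)^{n-2},\qquad\Omega=Q\cup\bigcup_{j\ge1}Y_j,
\]
and let $B_0$ be a small ball at the center of $Q$. The boundary of $\Omega$ has finite area and is Lipschitz except at the origin.

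If $n\ge3$, all the boxes are symmetric in $x_n$. So $\Omega$ is an open set whose fibers over its section $\Omega^0$ by $\{x_n=0\}$ are intervals containing $0$, and it is homeomorphic to $\Omega^0\times\R$. The section $\Omega^0$ is that of the union of $Q$ and the plates. It is fibered in the same way over a cube, by intervals in the $x_2$ direction containing $-1$. Hence $\Omega$ is homeomorphic to a ball.

Fix $\lambda$, on which constants may now depend. Write $\mu=\nu_0+\sum_{j\ge1}\nu_j$, where $\nu_0$ is at most the surface or volume measure of $Q$. Let $w^j\in V$ be the potential of $\nu_j$ in $\Omega$. By Lemma \ref{stamp}, $w^0$ is bounded.Let $j\ge1$. After even reflection across $\{x_2=0\}$, $w^j$ is a nonnegative solution of a constant coefficient equation in the shell $\rho_j/2<|x-\xi_j|<2\rho_j$. By Harnack's inequality, there is $b_j\ge0$ such that $b_j\le w^j\le Cb_j$ on
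\[
A_j=\{x\in Q:\ \tfrac34\rho_j<|x-\xi_j|<\tfrac32\rho_j\}.
\]
The function $\min\{w^j,b_j\}$ equals $b_j$ on $A_j$ and has energy at most $b_j\|\nu_j\|$. The Sobolev inequality in $Q$, with exponent $2n/(n-3/2)$, gives $b_j^2\rho_j^{n-3/2}\le Cb_j\|\nu_j\|$. So $b_j\le C2^{-j}$.

Let $v_j$ be the potential of $\nu_j$ in $V_{Y_j}$, extended by zero. Then $w^j-v_j$ is $\cE_\lambda$-orthogonal to every function of $V$ which vanishes on the hemisphere $Q\cap\partial B(\xi_j,\rho_j)$. On this hemisphere it lies between $0$ and $Cb_j$. By truncation,
\[
v_j\le w^j\le v_j+C2^{-j}\qquad\text{in }\Omega .
\]

If $\mu$ has a bounded potential, that potential dominates every $v_j$, and $\lambda\in\mathcal S$ by \eqref{blocks}. Conversely, let $\lambda\in\mathcal S$. The $v_j$ have disjoint supports, so the partial sums of $\sum_{j\ge0}w^j$ are bounded by a constant $C$. Their energies are at most $C\mu(\tO)$. They thus converge weakly in $V$ to a bounded function, which is the potential of $\mu$. This proves (ii) and (iii). \qed

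\end{document}
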